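# Embedding properties of theta functions

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Let $X$ be a projective, connected, reduced curve over an algebraically closed field $k$ of characteristic $p\ge 0$. Let $U=U(\underline a,\underline m,\chi)$ be Seshadri's moduli scheme [20] of torsion-free sheaves of multirank $\underline m$ and Euler characteristic $\chi$ that are semistable for a polarization $\underline a$. For $X$ integral and rank $r$ we write $U(r,\chi)$. The theta functions of vector bundles on $X$ span a graded subalgebra $A_\theta$ of the section ring $B_\theta$ of an ample line bundle on $U$. They define a morphism
$$\pi\colon U\longrightarrow U_\theta:=\operatorname{Proj}A_\theta .$$
Faltings [10] used these functions to construct $U$ for smooth $X$, and Seshadri [21, Rmk. 6.1] asked how close $A_\theta$ is to $B_\theta$. The geometric form of his question is whether $\pi$ is an isomorphism.

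Esteves [8] proved that $\pi$ is bijective. He also proved that it embeds the stable locus if $\chi,m_1,\dots,m_n$ are coprime, or if $X$ is integral and $p=0$. Álvarez-Cónsul and King [1, Thm. 7.10, Cor. 7.15] went further by means of Kronecker modules. Their results imply that $\pi$ is an isomorphism if $p=0$, and always embeds the stable locus. For smooth complex curves, Esteves and Popa [9] gave effective bounds, and the strange duality of Belkale [3] and Marian and Oprea [18] gives $A_\theta=B_\theta$. These works leave open the strictly semistable points in positive characteristic.

We show that the answer at these points depends on the singularities of $X$.

* In every characteristic, $\pi$ is an isomorphism for all seminormal curves, in particular all nodal curves, and all $\underline a,\underline m,\chi$. It is an isomorphism for all curves if every $m_i\le 1$ (Thm. 9).
* For integral curves, $\pi$ is an isomorphism once $p$ exceeds a bound depending only on the rank and the arithmetic genus (Thm. 10).
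* For every $p>0$ and every pair $(r,\chi)$ that is not coprime, there is an integral Gorenstein curve for which $\pi$ is not an embedding, even on $U_{\rm red}$ (Thm. 11).

Consequently, *theta functions embed $U(r,\chi)$ for all integral curves over $k$ if and only if $p=0$ or $\gcd(r,\chi)=1$* (Cor. 12). The same examples show that the morphism of [1] to the moduli space of Kronecker modules need not be a scheme-theoretic embedding.

Our main lemma (Lemma 3) reduces the positive statements to lifting invariants from the tangent cone of a deformation space. At a seminormal point we compute this cone (Lemma 5). For a node it is the familiar scheme of circular complexes (cf. [11]). The counterexamples start from an invariant of $2\times2$ matrices, subject to relations, that does not lift (Lemma 6). To find it we use Peskine–Szpiro vanishing for a nullcone, an idea used by Hochster, Jeffries, Pandey and Singh [13] to show that classical invariant rings are rarely pure subrings. We then encode the relations in a curve singularity, up to retraction (Lemma 7), in the spirit of Jelisiejew's work [15] on Hilbert schemes.

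**1. Preliminaries.** Let $G$ be a product of general linear groups. A $G$-module is *good* if it has a filtration by dual Weyl modules $\nabla(\lambda)$. For graded modules this is meant degree by degree. We use the following facts ([7]; [14, II.4–II.6 and II.A]).

(G1) If $V$ is good, then $H^1(G,V)=0$. Goodness is preserved by extensions, quotients by good submodules, tensor products and restriction to Levi subgroups. For $G=\prod GL(V_j)$, the coordinate ring of a direct sum of modules $\operatorname{Hom}(V_i,V_j)$ is good.

(G2) Let $\sigma$ be a set of dominant weights closed downwards in the dominance order. Let $O_\sigma V$ be the largest submodule of $V$ whose dominant weights lie in $\sigma$. If $V$ is good, so is $O_\sigma V$. Its factors are those factors $\nabla(\lambda)$ of $V$, with their multiplicities, for which $\lambda\in\sigma$.

(G3) Suppose that all $\dim V_j\le r$ and $p>2c+r$. Then a module whose weights have all coordinates in $[-c,c]$ is semisimple and good.

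Let $M$ be a coherent sheaf on $X$, or a finite module over a completed local ring of $X$. We denote by $\mathcal C_M\subseteq\operatorname{Ext}^1(M,M)$ the scheme-theoretic tangent cone of its miniversal deformation space. The first obstruction is the Yoneda square, so $\mathcal C_M$ lies in the scheme $\xi\circ\xi=0$. It contains the image of the Kodaira–Spencer map of any deformation over a smooth base.

For a torsion-free sheaf $E$, the map
$$\operatorname{Ext}^i_X(E,E)\to\bigoplus_{x\in\operatorname{Sing}X}\operatorname{Ext}^i(\hat E_x,\hat E_x)$$
is surjective for $i=1$ and bijective for $i=2$. So the deformation functor of $E$ is smooth over the product of the local ones. If $E$ is polystable, then $\operatorname{End}E$ is semisimple and the surjection splits as a map of bimodules. Hence, equivariantly for $\operatorname{Aut}E$,
$$\mathcal C_E\cong H^1(X,\mathcal End\,E)\times\prod_x\mathcal C_{\hat E_x}.\tag{1}$$

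**2. Theta functions.** Fix a vector bundle $F_0$ defining the polarization, as in [8, Sect. 6]. A vector bundle $F$ has *level* $t$ if $\operatorname{rk}F=t\operatorname{rk}F_0$ and $\det F\cong(\det F_0)^{\otimes t}$. Let $\mathcal E$ be a flat family of sheaves with invariants $\underline m,\chi$, not necessarily semistable. The determinant of cohomology $\mathcal D(\mathcal E\otimes F)$ has a canonical section $\theta_F$.

For bundles $F$ of equal rank and determinant, the line bundles $\mathcal D(\mathcal E\otimes F)$ are canonically identified up to constants, compatibly with base change and exact sequences ([10, Thm. I.1], [8, Lemma 1]). In this way the $\theta_F$ of level $t$ become sections of $\mathcal L^{\otimes t}$, for an ample line bundle $\mathcal L$ on $U$. They span the degree $t$ part of $A_\theta$. By [8, Thm. 15], $\pi$ is finite and bijective. By construction, $\mathcal O_{U_\theta}\subseteq\pi_*\mathcal O_U$.

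We recall what we need from [1]. Choose a very ample $\mathcal O(1)$ of multidegree proportional to $\underline a$, and integers $n_2\gg n_1\gg0$. To a sheaf $E$ associate the Kronecker module
$$H^0(E(n_1))\otimes H^0(\mathcal O(n_2-n_1))\to H^0(E(n_2)).$$
Let $\mathbf K$ be the vector space of Kronecker modules of these dimensions, and $\mathbf G$ the product of two general linear groups acting on it. The following hold in every characteristic.

(K1) [1, §§3–6] On semistable sheaves of the given slope this functor is exact and fully faithful, also in families. It preserves semistability and Jordan–Hölder filtrations. It identifies the moduli stack with $[Q/\mathbf G]$ for a locally closed subscheme $Q\subseteq\mathbf K^{ss}$, and $U$ is the good quotient of $Q$. So there is a morphism $\varphi\colon U\to\mathbf M:=\mathbf K^{ss}/\!/\mathbf G$.

(K2) ([6], [1, §7]) The homogeneous coordinate ring of $\mathbf M$ is spanned by semi-invariants $\theta_\delta$ with $\theta_\delta(E)=\det H^0(E\otimes\delta)$. Here $\delta$ runs over the maps $\mathcal O(n_1)^a\to\mathcal O(n_2)^b$ with $a\chi(E(n_1))=b\chi(E(n_2))$.

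**Lemma 1.** *For every point $[E]\in U$, we have $\varphi^*\mathcal O_{\mathbf M,\varphi[E]}\subseteq\mathcal O_{U_\theta,\pi[E]}$.*

*Proof.* Since $a>b$ and $X$ is a curve, a general $\delta$ is surjective. Since $\theta_\delta$ is polynomial in $\delta$, the surjective $\delta$ suffice in (K2). So it is enough to treat ratios $\theta_\delta/\theta_{\delta'}$ with $\delta,\delta'$ surjective, $\theta_{\delta'}(E)\neq0$, and $a-b$ divisible by $\operatorname{rk}F_0$.

The kernels $F,F'$ of $\delta,\delta'$ are vector bundles of equal rank and determinant, with the multislope of $F_0$. Their defining sequences give $\theta_\delta/\theta_{\delta'}=\theta_F/\theta_{F'}$. By [8, Thm. 2] there is a bundle $F_1$ with $\theta_{F_1}(E)\ne0$ such that $F\oplus F_1$ has a level. The ratio equals $\theta_{F\oplus F_1}/\theta_{F'\oplus F_1}$. ∎

**Lemma 2.** *Let $y\in Q$ represent a polystable sheaf $E$. Put $\hat{\mathcal O}:=\hat{\mathcal O}_{U,[E]}$ and $Y:=Q\times_U\operatorname{Spec}\hat{\mathcal O}$. Then $\Gamma(Y,\mathcal O_Y)^{\mathbf G}=\hat{\mathcal O}$, and $Y$ is the only invariant open neighbourhood of $y$ in $Y$.*

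*Proof.* The scheme $Y$ is affine and Noetherian, and invariants commute with flat base change. This gives the first claim. By geometric reductivity, invariants separate disjoint closed invariant subsets. As $\hat{\mathcal O}$ is local, every non-empty closed invariant subset therefore meets the closed fibre. So it contains the unique closed orbit of that fibre, which is $\mathbf Gy$. ∎

**3. The main lemma.** Write a polystable sheaf as $E=\bigoplus I_j\otimes V_j$, where the $I_j$ are stable and pairwise non-isomorphic. Put $H:=\operatorname{Aut}E=\prod GL(V_j)$.

**Lemma 3.** *If $k[\operatorname{Ext}^1_X(E,E)]^H\to k[\mathcal C_E]^H$ is surjective, then $\pi$ is an isomorphism near $[E]$. This holds if $p=0$, or if the ideal of $\mathcal C_E$ is a good $H$-module.*

*Proof.* Let $y\in Q$ represent $E$. Its orbit is closed in $\mathbf K^{ss}$, and is separable because its stabilizer is the smooth group $H$. The differential $\operatorname{Lie}\mathbf G\to\mathbf K$ of the orbit map is a map of $\operatorname{End}E$-bimodules. So its image has a bimodule complement $N$.

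The étale slice theorem holds in any characteristic for a closed separable orbit in a smooth affine variety, given a smooth transversal stable under the stabilizer [2, §§6–7]. It says that the quotient of the transversal by the stabilizer is étale over the quotient of the variety at the given point. Apply it to $y+N$, in an affine chart of $\mathbf K^{ss}$ defined by a semi-invariant. We get $\hat{\mathcal O}_{\mathbf M,\varphi[E]}=k[[N]]^H$.

Let $T$ be the completed local ring of $Q\cap(y+N)$ at $y$. The map $\mathbf G\times(Q\cap(y+N))\to Q$ is smooth at $(1,y)$, being a base change of $\mathbf G\times(y+N)\to\mathbf K$. By transversality and (K1), $T$ is the miniversal deformation ring of $E$. So $\operatorname{gr}T=k[\mathcal C_E]$. Consider the maps
$$k[[N]]^H\longrightarrow\hat{\mathcal O}\longrightarrow T^H .$$

The composition is surjective. Indeed, $\operatorname{Ext}^1_X(E,E)$ is a sub-bimodule of $N$, hence a direct summand. By hypothesis, the leading form of any element of $T^H$ then lifts to $k[N]^H$. Subtract the lift and repeat.

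The second map is injective. Suppose $b\in\hat{\mathcal O}$ vanishes in $T$. By invariance and the smoothness above, $b$ vanishes in $\hat{\mathcal O}_{Q,y}=\hat{\mathcal O}_{Y,y}$. So its support in $Y$ is a closed invariant set missing $y$, and $b=0$ by Lemma 2.

Hence the first map is surjective. By Lemma 1, the maximal ideal of $\pi[E]$ generates that of $[E]$. As $\pi$ is finite and injective, Nakayama's lemma gives $\mathcal O_{U_\theta}=\pi_*\mathcal O_U$ near $\pi[E]$. The last assertion follows from linear reductivity and (G1). ∎

**4. Seminormal points.** We begin with a statement on equations of "radical square zero" type. For closely related results on the components of such schemes, see Lőrincz [17].

Let $G=H\times GL(P_1)\times\dots\times GL(P_n)$. Let $\mathbf E$ be a $G$-module such that $k[\mathbf E]$ is good. Assume that $\mathbf E$ is a direct sum of submodules, called blocks, and that for each $i$ each block is, as a $GL(P_i)$-module, a multiple of $P_i$, of $P_i^*$, or of $k$. For each $i$, the components of $\xi\in\mathbf E$ in the blocks of the first two kinds form linear maps
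$$\xi_i^{\rm in}\colon k^{a_i}\to P_i,\qquad \xi_i^{\rm out}\colon P_i\to k^{b_i}.$$
Let $J_i$ be the ideal generated by the entries of $\xi_i^{\rm out}\xi_i^{\rm in}$.

**Lemma 4.** *The ideal $J_1+\dots+J_n$ is radical and good.*

*Proof.* Fix a degree in each block, and let $V\subseteq k[\mathbf E]$ be the corresponding homogeneous piece. Let $d_i$ be its total degree in $\xi_i^{\rm in}$ and $\xi_i^{\rm out}$. For a weight $\nu$ of $V$, let $|\nu|_i$ be the sum of the absolute values of its $GL(P_i)$-coordinates. Then $|\nu|_i\le d_i$. For $\Lambda\subseteq\{1,\dots,n\}$, let $O_\Lambda$ be the largest submodule of $V$ each of whose weights satisfies $|\nu|_i<d_i$ for some $i\in\Lambda$. The functions $|\cdot|_i$ are convex and Weyl-invariant, so (G2) applies to $O_\Lambda$.

We claim that $O_\Lambda$ consists of the elements of $V$ vanishing on the zero set $Z_\Lambda$ of $\sum_{i\in\Lambda}J_i$. For each choice of coordinate subspaces $P_i^-\subseteq P_i$, $i\in\Lambda$, let $L\subseteq\mathbf E$ be the linear subspace where $\xi_i^{\rm in}$ lands in $P_i^-$ and $\xi_i^{\rm out}$ kills $P_i^-$. Then $Z_\Lambda$ is the union of the $G$-translates of these $L$.

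Use weight vectors as coordinates on $\mathbf E$. A monomial that is non-zero on some $L$ has $|\nu|_i=d_i$ for all $i\in\Lambda$. Conversely, for such a weight $\nu$, the signs of its coordinates determine one $L$ on which all monomials of $V$ of weight $\nu$ are non-zero, hence linearly independent. So a submodule vanishes on every $L$ exactly when it lies in $O_\Lambda$. This proves the claim.

Each $J_i$ is radical, by De Concini and Strickland [5]. Hence $J_i\cap V=O_{\{i\}}$. In (G2) we have $O_\sigma V\cap O_{\sigma'}V=O_{\sigma\cap\sigma'}V$, so counting dimensions gives $O_\sigma V+O_{\sigma'}V=O_{\sigma\cup\sigma'}V$. Therefore $(\sum J_i)\cap V=O_{\{1,\dots,n\}}$. The claim and (G2) finish the proof. ∎

A singular point of $X$ is seminormal when its completed local ring is
$$R=k[[x_1,\dots,x_n]]/(x_ix_j:i\neq j).$$

**Lemma 5.** *Let $M=\bigoplus M_j\otimes V_j$ be a finite torsion-free $R$-module. Then the ideal of $\mathcal C_M$ is good for $H=\prod GL(V_j)$.*

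*Proof.* Put $R_i:=k[[x_i]]$ and $\tilde R:=\prod R_i$. The maximal ideal of $R$ is $\mathfrak m=\bigoplus x_iR_i$. For any torsion-free $M$ put
$$\tilde M:=\tilde RM=\bigoplus R_i\otimes W_i,\qquad M^\sharp:=\operatorname{Hom}(\mathfrak m,M)\supseteq\tilde M .$$
Since $\mathfrak mM=\mathfrak m\tilde M$, we have $M=W\oplus\mathfrak m\tilde M$ for a subspace $W\subseteq\bigoplus W_i$. Let $K_i:=\ker(W\to W_i)$. The kernel of $R\otimes W\to M$ is $\Omega=\bigoplus x_iR_i\otimes K_i$, a direct summand of $\mathfrak m\otimes W$. We draw three consequences, for arbitrary torsion-free modules.

(a) Every class in $\operatorname{Ext}^1(M,N)$ is the pullback of $0\to N\to N^\sharp\to N^\sharp/N\to0$ along a linear map $M/\mathfrak mM\to N^\sharp/N$. Indeed, a map $\Omega\to N$ extends to $\mathfrak m\otimes W\to N$, and then to $R\otimes W\to N^\sharp$.

(b) We have $\operatorname{Ext}^1(M,R_i)=K_i^*$, with a basis given by the projections of $\Omega$ onto its summands isomorphic to $R_i$. Hence $\operatorname{Ext}^1(R_i,R_i)=0$, and the Yoneda product is an isomorphism
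$$\bigoplus_i\operatorname{Ext}^1(R_i,M)\otimes\operatorname{Ext}^1(M,R_i)\to\operatorname{Ext}^1(\Omega,M)=\operatorname{Ext}^2(M,M).$$

(c) If $M'$ has no direct summand $R_i$, then $M'^\sharp=\tilde M'$, and all products $\operatorname{Ext}^1(M',N)\otimes\operatorname{Ext}^1(M,M')\to\operatorname{Ext}^2(M,N)$ vanish. Indeed, a non-zero vector of $W'\cap W_i'$ would generate a summand $R_i$. So these intersections are zero, which gives $M'^\sharp=\tilde M'$. By (a), every class in $\operatorname{Ext}^1(M,M')$ dies in $\operatorname{Ext}^1(M,\tilde M')$. Also by (a), every class in $\operatorname{Ext}^1(M',N)$ extends to $\tilde M'$, because $M'/\mathfrak mM'\subseteq\tilde M'/\mathfrak m\tilde M'$.

Now decompose each $M_j$, so as to write $M=M'\oplus\bigoplus R_i\otimes P_i$ with $M'$ as in (c). Let $G=H\times\prod GL(P_i)$ act on $M$, with $H$ acting on $M'$ only. Then $\mathbf E=\operatorname{Ext}^1(M,M)$ is as in Lemma 4. By (b) and (c), the scheme $Z$ given by $\xi\circ\xi=0$ has ideal $\sum J_i$. So $Z$ is reduced, and it contains $\mathcal C_M$.

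We show that every point $\xi\in Z$ lies in $\mathcal C_M$. Write $P_i=P_i^-\oplus P_i^+$, with $P_i^-$ the image of $\xi_i^{\rm in}$, and put $M^\pm:=\bigoplus R_i\otimes P_i^\pm$. Then $\xi\in\operatorname{Ext}^1(M'\oplus M^+,M'\oplus M^-)$. Put $L:=\tilde M'\oplus M^+\oplus(M^-)^\sharp$, so that $\mathfrak mL\subseteq M\subseteq L$. The Grassmannian of subspaces of $L/\mathfrak mL$ carries a flat family of submodules of $L$. Its Kodaira–Spencer map at $M$,
$$\operatorname{Hom}_k(M/\mathfrak mL,L/M)\to\operatorname{Ext}^1(M,M),$$
has $\xi$ in its image by (a). Hence $\mathcal C_M=Z$.

By Lemma 4 the ideal of $\mathcal C_M$ is good for $G$. Each $P_i$ is a sum of copies of the $V_j$, so the action of $H$ on $M$ is through a diagonal embedding in a Levi subgroup of $G$. Apply (G1). ∎

**5. An invariant that does not lift.** In this section $p>0$. For an associative algebra $A$ with $m$ given generators, $\operatorname{Rep}(A)\subseteq M_2^m$ denotes its scheme of two-dimensional representations.

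**Lemma 6.** *There are a finitely presented algebra $A$, a polynomial ring $S'$, a representation $\rho\colon A\to M_2(S')$ and a function $h\in k[\operatorname{Rep}(A)]^{GL_2}$ such that:*

(a) *$\rho$ maps the generators to homogeneous matrices of positive degree;*

(b) *$h(\rho)$ is not in the graded subring $C'\subseteq S'$ formed by the values at $\rho$ of the elements of $k[M_2^m]^{GL_2}$.*

*Proof.* Let $S$ be the polynomial ring in the 16 entries of four generic matrices $\alpha_1,\dots,\alpha_4$. Let $\Lambda\subseteq M_2(S)$ be the $k$-algebra they generate. The ring $C:=S^{GL_2}$ has dimension 13, and $T:=M_2(S)^{GL_2}$ is a finite torsion-free $C$-module containing $\Lambda$.

We first choose parameters of $C$ that can be used in relations without traces. Let $C_0\subseteq C$ be the span of the elements $\det(z)^2$, $z\in\Lambda$. It is a graded subring. The Capelli polynomial
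$$c(w_1,\dots,w_4)=\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,w_{\sigma1}b_1w_{\sigma2}b_2w_{\sigma3}b_3w_{\sigma4}$$
is not an identity of $2\times2$ matrices. Since $\Lambda$ spans $M_2(\operatorname{Frac}S)$, it takes a value $\kappa\ne0$ with all $w_i,b_i\in\Lambda$. It is alternating in the $w_i$, so $c(zw_1,\dots,zw_4)=\det(z)^2\kappa$. Thus $\kappa C_0\subseteq\Lambda$.

At a common zero of the positive-degree part of $C_0$, every polynomial in the $\alpha_i$ without constant term is nilpotent. So this zero set is the nullcone of simultaneously strictly triangularizable quadruples. Hence there are homogeneous $f_1,\dots,f_{13}\in C_0$ such that $C$ is finite over the polynomial ring $D:=k[f_1,\dots,f_{13}]$. They cut out the nullcone set-theoretically. Choose a $D$-linear map $\psi\colon T\to D$ with $\psi(\kappa)\neq0$, and then an integer $a$ with
$$\psi(\kappa)\notin(f_1^a,\dots,f_{13}^a)D.\tag{2}$$

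The nullcone consists of the quadruples of multiples of one nilpotent matrix. Its reduced coordinate ring is the normal semigroup ring $k[\lambda_is^2,\lambda_ist,\lambda_it^2:1\le i\le4]$. This has dimension 5 and is Cohen–Macaulay [12]. In a polynomial ring of characteristic $p>0$, an ideal of pure height $c$ with Cohen–Macaulay quotient has local cohomology only in degree $c$ [19, Prop. III.4.1]. Here $c=11$. So, for $\mathfrak f=(f_1,\dots,f_{13})S$,
$$H^{13}_{\mathfrak f}(S)=H^{12}_{\mathfrak f}(S)=0 .$$

Put $\Pi:=f_1\cdots f_{13}$. The first vanishing gives $q>a$ and $s_j\in S$ with
$$\Pi^{q-a}=\sum_j s_jf_j^q.\tag{3}$$
For $g\in GL_2(k)$, the vector $(gs_j-s_j)_j$ is a syzygy of the $f_j^q$. These vectors span a finite-dimensional space. Now $H^{12}_{\mathfrak f}(S)$ is the direct limit over $q$ of the syzygies modulo the Koszul syzygies, with transition maps $(s_j)\mapsto(s_j\Pi/f_j)$. These maps are equivariant and take (3) for $q$ to (3) for $q+1$. So, after increasing $q$, every $(gs_j-s_j)_j$ is an $S$-combination of Koszul syzygies.

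Choose noncommutative polynomials $\kappa_i$ in the $\alpha$'s representing $\kappa f_i^q\in\Lambda$, and put
$$A:=k\langle\alpha_1,\dots,\alpha_4,\beta_1,\dots,\beta_{13}\rangle/(\kappa_i\beta_j-\kappa_j\beta_i),\qquad h:=\sum_j s_j\operatorname{tr}(\kappa\beta_j).$$
Then $gh-h$ is an $S$-combination of the functions
$$f_i^q\operatorname{tr}(\kappa\beta_j)-f_j^q\operatorname{tr}(\kappa\beta_i)=\operatorname{tr}(\kappa_i\beta_j-\kappa_j\beta_i).$$
So $h$ is invariant on $\operatorname{Rep}(A)$.

Let $S'$ be obtained from $S$ by adjoining the entries of a further generic matrix $\gamma$. Define $\rho(\alpha_i)=\alpha_i$ and $\rho(\beta_j)=f_j^q\gamma$. By (3), $h(\rho)=\Pi^{q-a}\operatorname{tr}(\kappa\gamma)$.

Suppose $h(\rho)\in C'$. An invariant polynomial that is linear in the $\beta$'s has the form $\sum\operatorname{tr}(\tau_j\beta_j)$ with $\tau_j\in T$. Comparing the parts linear in $\gamma$ gives $\Pi^{q-a}\kappa=\sum f_j^q\tau_j$. Applying $\psi$, we get $\Pi^{q-a}\psi(\kappa)\in(f_1^q,\dots,f_{13}^q)D$. This contradicts (2). ∎

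**6. From algebras to curves.** In this section $A$ is any finitely presented $k$-algebra. For a commutative $k$-algebra $R$, an *$R$-triple* on a scheme $Y$ consists of vector bundles $\mathcal V$ and $\mathcal N$, with an $\mathcal O_Y$-linear action of $R$ on $\mathcal N$, and a homomorphism $\iota\colon\mathcal V\to\mathcal N$.

**Lemma 7.** *There are a complete, reduced, Gorenstein local $k$-algebra $(R,\mathfrak m)$ of dimension 1 with residue field $k$, an $(R,A)$-bimodule $N$ and an element $\varepsilon\in N$ such that:*

(a) *$N$ is free of finite rank $\ell$ over $A$, $N=R\varepsilon A$, and $\mathfrak m^3N=0$;*

(b) *each $R$-triple on $Y$ determines an open set $Y'\subseteq Y$ and an action of $A$ on $\mathcal V|_{Y'}$, compatibly with isomorphisms and base change;*

(c) *if $A$ acts on $\mathcal V$, then the triple $(\mathcal V,N\otimes_A\mathcal V,\varepsilon\otimes-)$ yields $Y'=Y$ and the given action.*

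*Proof.* After adding generators, we may present $A$ by generators $a_0=1,a_1,\dots,a_m$ and finitely many relations $\sum_{i,j}c^\nu_{ij}a_ia_j=0$. We include the relations $a_ia_0-a_0a_i=0$. Introduce commuting variables, divided into *left* variables $y_0,\dots,y_m,w,u_\nu$ and *right* variables $x_0,\dots,x_m,x',z_0,\dots,z_{m+1},v$. Put $q_\nu:=\sum c^\nu_{ij}y_ix_j$. Let $\Sigma$ be the reduced cone cut out by
$$wb=0,\qquad az_s=0,\qquad u_\nu x'=0,\qquad q_\nu=u_\nu v,\tag{4}$$
for all left variables $a$, all right variables $b$, and all $s,\nu$.

Let $N$ be the free right $A$-module with basis $\varepsilon,\varepsilon',\varepsilon_0,\dots,\varepsilon_m,\varepsilon''$. Define $A$-linear operators by
$$x_j\varepsilon=\varepsilon'a_j,\qquad x_j\varepsilon_i=\varepsilon''a_ia_j,\qquad y_i\varepsilon=\varepsilon_i,\qquad y_i\varepsilon'=\varepsilon''a_i,$$
and zero on the other basis elements. These operators commute. The $x_ix_j$, the $y_iy_j$, the $q_\nu$ and all cubic monomials act as zero. Let $x'$ act as $x_0$, and $z_s$ as $y_s$ for $s\le m$. Let $w$ and $z_{m+1}$ act as $x_0y_0$, and $u_\nu$ and $v$ as zero.

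We check that the ideal of $\Sigma$ kills $N$. This ideal is bihomogeneous, and $\Sigma$ contains the left and the right coordinate subspaces. So only forms $g$ of bidegree $(1,1)$ need attention. The only monomials of this bidegree that act non-trivially are the $y_ix_j$ and the $y_ix'$. The latter do not occur in $g$, as $\Sigma$ contains the $(y,x')$-subspace. Also, $\Sigma$ contains the points with $w=x'=z_s=0$, $v\ne0$ and $u_\nu=q_\nu/v$. Substitute these in $g$ and take the coefficient of $v^0$. We see that the $(y,x)$-part of $g$ is a linear combination of the $q_\nu$. So $gN=0$.

Choose finitely many lines of $\Sigma$ through the origin such that every form of degree at most 2 vanishing on them vanishes on $\Sigma$. Let $R_1$ be the completed local ring of their union at the origin. It is reduced, satisfies (4), and acts on $N$.

To make it Gorenstein we use D'Anna's construction [4]. Realize the canonical module of $R_1$ as a proper ideal $\mathfrak w$, and put
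$$R:=\{(a,b)\in R_1\times R_1: b-a\in\mathfrak w\}=R_1\oplus\mathfrak w.$$
Since $\operatorname{End}\mathfrak w=R_1$, the pairing $((a,b),(a',b'))\mapsto bb'-aa'$ identifies $R$ with $\operatorname{Hom}_{R_1}(R,\mathfrak w)$. So $R$ is Gorenstein. It contains $R_1$ diagonally, and acts on $N$ through the first projection. This gives (a).

Now take an $R$-triple. First restrict to the open set where
$$(\iota,\ x'\iota,\ z_0\iota,\dots,z_{m+1}\iota)\colon\mathcal V^{\oplus(m+4)}\to\mathcal N$$
is an isomorphism. Let $\lambda\colon\mathcal N\to\mathcal V$ be the last coordinate, and restrict further to where $\lambda w\iota$ is invertible. Put $\mathcal Z:=\sum z_s\iota\mathcal V$. By (4), $\ker w=x'\iota\mathcal V\oplus\mathcal Z$, and this kernel contains $b\iota\mathcal V$ for every right variable $b$. So there is a unique $\bar b\in\operatorname{End}\mathcal V$ with $b\iota\equiv x'\iota\bar b$ modulo $\mathcal Z$.

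Every left variable $a$ kills $\mathcal Z$, so $ab\iota=ax'\iota\bar b$. In particular $q_\nu\iota=u_\nu v\iota=u_\nu x'\iota\bar v=0$. With $\bar y_i:=\lambda y_ix'\iota$, this gives
$$\sum c^\nu_{ij}\,\bar y_i\bar x_j=0 .$$
Let $Y'$ be the open set where, in addition, $\bar x_0$ and $\bar y_0$ are invertible. Put $\hat a_i:=\bar x_0^{-1}\bar x_i$. From $\bar y_i\bar x_0=\bar y_0\bar x_i$ we get $\bar y_i\bar x_j=\bar y_0\bar x_0\hat a_i\hat a_j$. So the $\hat a_i$ satisfy the relations of $A$, which proves (b). In case (c) we have $\lambda w\iota=\bar y_0=1$ and $\bar x_j=a_j$. ∎

Suppose that $X$ has a point $o$ with $\hat{\mathcal O}_{X,o}=R$, and that $G$ is a vector bundle trivialized near $o$. For a finite-dimensional $A$-module $V$, the first coordinate of $G$ and the element $\varepsilon$ define a surjection $G\otimes V\to N\otimes_AV$ onto a sheaf supported at $o$. Let $E(V)$ be its kernel. This construction takes flat families of $A$-modules to flat families of torsion-free sheaves.

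**Lemma 8.** *Let $r_0\ge1$ and $\chi_0$ be coprime. We can choose $X$ integral, with $o$ as its only singular point, and $G$ of rank $r_0$, so that the following hold for $I=E(V)$ whenever $\dim V=1$.*

(a) *$I$ is stable and $\chi(I)=\chi_0$.*

(b) *There is a vector bundle $G'\supseteq G$ with $\operatorname{Hom}(I,G')=k$ and $\operatorname{Ext}^1(I,G')=0$. Moreover, the inclusion $G\to G(\Delta)$ extends to $G'$ for some effective divisor $\Delta$ on $X\setminus\{o\}$.*

*Proof.* Let $\tilde R$ be the normalization of $R$, and $\delta:=\dim_k\tilde R/R$. Let $C$ be a smooth plane curve of large degree $d$ and genus $g_C$. Identify $\tilde R$ with a product of completed local rings of $C$. Pinching $C$ along $R\subseteq\tilde R$ gives $X$, with normalization $\nu\colon C\to X$. There is an effective divisor $Z$ over $o$, of degree independent of $d$, whose ideal in $\tilde R$ lies in $\mathfrak m^3$.

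Every bundle on $C$ is a pullback from $X$. Choose $G$ with $\chi(G)=\chi_0+\ell$ and $\nu^*G$ general. By Lange's dimension count [16], a subsheaf $K'\subseteq\nu^*G$ of rank $s$, where $0<s<r_0$, satisfies
$$s\,\chi(\nu^*G)-r_0\,\chi(K')\ge s(r_0-s)(g_C-1).$$
Here $\chi(\nu^*G)=\chi_0+\ell+r_0\delta$. A subsheaf $K\subseteq G$ of rank $s$ lies in some $\nu_*K'$. So for large $d$ we get
$$\chi(K)/s<\chi_0/r_0.\tag{5}$$
This proves (a).

Next, $\operatorname{Hom}(I,G)=k$. Indeed, a map $\phi\colon I\to G$ induces a map $\nu^*G(-Z)\to\nu^*G$. Its characteristic polynomial has coefficients in $H^0(C,\mathcal O(r_0Z))$. This space is $k$ when $r_0\deg Z\le d-2$, because $r_0Z$ then imposes independent conditions on $\omega_C=\mathcal O_C(d-3)$. So, after subtracting a multiple of the inclusion, we may assume $\operatorname{rk}\phi<r_0$. Then $\phi=0$, by (5) and the stability of $I$.

Since $I$ is stable with coprime invariants, [8, Lemma 4] gives a bundle $F$ with $h^0(I\otimes F)=0$ and $h^1(I\otimes F)=1$, such that the non-zero map $I\to P:=F^*\otimes\omega_X$ is injective. As $X$ is Gorenstein, $P$ is a vector bundle. By Serre duality, $\operatorname{Hom}(I,P)=k$ and $\operatorname{Ext}^1(I,P)=0$, and $\operatorname{Ext}^1(P,G)\to\operatorname{Ext}^1(I,G)$ is surjective.

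Lift a basis of $\operatorname{Ext}^1(I,G)$ to obtain an extension $0\to G\to G'\to P^{\oplus c}\to0$. The connecting map $\operatorname{Hom}(I,P^{\oplus c})\to\operatorname{Ext}^1(I,G)$ is bijective. This gives the first part of (b). For the second, take $\Delta$ with $\operatorname{Ext}^1(P,G(\Delta))=0$. ∎

**7. The moduli spaces.**

**Theorem 9.** *Let $X$ be any reduced curve as above, in any characteristic, and let $E$ be polystable. Suppose that*
$$\mathcal Ext^1(I,E)_x=\mathcal Ext^1(E,I)_x=0$$
*for every non-seminormal point $x$ and every stable $I$ occurring more than once in $E$. Then $\pi$ is an isomorphism near $[E]$.*

*In particular, this holds if $E$ is locally free. Moreover, $\pi\colon U\to U_\theta$ is an isomorphism if $X$ is seminormal, or if every $m_i\le1$.*

*Proof.* At a seminormal singular point $x$, the ideal of $\mathcal C_{\hat E_x}$ is good by Lemma 5. At any other singular point, the hypothesis says that $H$ acts on $\operatorname{Ext}^1(\hat E_x,\hat E_x)$ through its factors $GL_1$. The ideal is then a sum of characters, so it is good as well. By (1), the ideal of $\mathcal C_E$ has a filtration whose factors are tensor products of these ideals, their quotient rings, and good polynomial rings. It is good by (G1), and Lemma 3 applies. If every $m_i\le1$, no stable summand is repeated. ∎

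**Theorem 10.** *Given $g$ and $r$, there is $p_0$ with the following property. For every integral curve of arithmetic genus $g$ in characteristic $p>p_0$, and every $\chi$, the map $\pi\colon U(r,\chi)\to U_\theta$ is an isomorphism.*

*Proof.* A line bundle of degree $2g+1$ embeds such a curve in $\mathbf P^{g+1}$. So all these curves belong to one Hilbert scheme of finite type over $\mathbf Z$. Twisting $E$ by a line bundle changes neither $H$ nor $\mathcal C_E$, so we may assume $rg<\chi\le r(g+1)$. By semistability and duality, $E$ and its subsheaves of colength one then have no $H^1$. So $E$ is a quotient of $\mathcal O_X^{\oplus\chi}$, and gives a point of a fibre of one relative Quot scheme of finite type over $\mathbf Z$. Since $H^1(E)=0$, the fibre is smooth at this point over the miniversal deformation space.

By generic flatness and Noetherian induction, the tangent cones at all points of all fibres have minimal free resolutions generated in degrees at most some $c=c(g,r)$. The same is then true of the ideal $J$ of $\mathcal C_E$ in $S=k[\operatorname{Ext}^1(E,E)]$.

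Let $p>2c+r$. The weights of $S$ in degree $j$ have coordinates in $[-j,j]$. By (G3), $J$ has an $H$-stable minimal space of generators $W_0$, which is good. The kernel of $S\otimes W_0\to J$ obeys the same bound on weights. Repeating, we obtain a finite resolution of $J$ by good modules $S\otimes W_i$. So $J$ is good by (G1), and Lemma 3 applies. ∎

**Theorem 11.** *Let $p>0$ and $\gcd(r,\chi)>1$. There is an integral Gorenstein curve $X$ over $k$, with one singular point, such that*
$$U(r,\chi)_{\rm red}\longrightarrow U_\theta$$
*is not a closed embedding.*

*Proof.* Write $(r,\chi)=e(r_0,\chi_0)$ with $e\geq2$ and $r_0,\chi_0$ coprime. Take $A,S',\rho,h,C'$ from Lemma 6. Apply Lemmas 7 and 8 to $A[\tau]$, where $\tau$ is a central variable.

For $c\in k$, let $k_c$ be the one-dimensional module on which $\tau$ acts as $c$ and the generators of $A$ act as zero. Put $I_c:=E(k_c)$, and choose $G'$ and $\Delta$ for $I_0$. By semicontinuity we can fix $c\ne0$ with $\operatorname{Hom}(I_c,G')=k$ and $\operatorname{Ext}^1(I_c,G')=0$. Put
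$$E:=I_0^{\oplus2}\oplus I_c^{\oplus(e-2)}.$$
Over $\operatorname{Spec}S'$ consider the family of modules $\mathcal V':=\rho\oplus k_c^{\oplus(e-2)}$, with $\tau=0$ on $\rho$. The family $E(\mathcal V')$ has fibre $E$ at the origin. So it induces a local homomorphism
$$\eta\colon\hat{\mathcal O}=\hat{\mathcal O}_{U,[E]}\to\hat S',$$
where $\hat S'$ is the completion at the origin. Let $\hat C'$ be the closure of $C'$ in $\hat S'$.

*We first show that $\eta(\mathcal O_{U_\theta,\pi[E]})\subseteq\hat C'$.* Let $F$ have a level. If $H^1(G\otimes F)\ne0$, then $\theta_F$ vanishes at every point of $\operatorname{Spec}S'$. Otherwise $\theta_F$ is the determinant of
$$H^0(G\otimes F)\otimes\mathcal V'\to(F_o\otimes_{\mathcal O_{X,o}}N)\otimes_{A[\tau]}\mathcal V' .$$
This map is a square matrix over $A[\tau]$ evaluated on $\mathcal V'$. Its determinant is a constant times the determinant of a matrix over $A$ evaluated on $\rho$. Lifting the entries to the free algebra shows that it lies in $C'$. The identifications between theta line bundles are defined over all of $\operatorname{Spec}S'$, where units are constant, so they only contribute constants. Hence elements of $\mathcal O_{U_\theta,\pi[E]}$ map to ratios of elements of $C'$ whose denominator is non-zero at the origin. Such ratios lie in $\hat C'$.

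*We next show that $h(\rho)\in\eta(\hat{\mathcal O})$.* Let $Y$ be as in Lemma 2, with its equivariant family $\mathcal E$. By that lemma, every invariant open condition that holds at $E$ holds on all of $Y$. So $\operatorname{Ext}^1(-,G')$ vanishes on all fibres of $\mathcal E$. The spaces $\operatorname{Hom}(-,G')^*$ then form an equivariant bundle $\mathcal V$ of rank $e$, compatible with base change. The canonical composition
$$\mathcal E\to G'\otimes\mathcal V\to G(\Delta)\otimes\mathcal V$$
is injective on fibres. Its cokernel is finite and flat over $Y$. It is supported over an affine open $\operatorname{Spec}B\subseteq X$ chosen to contain $o$ and $\Delta$. We regard it as an equivariant bundle on $Y$ with an action of $B$.

The characteristic polynomials of elements of $B$ are invariant, so their coefficients lie in $\hat{\mathcal O}$. By Cayley–Hamilton, $B\otimes\hat{\mathcal O}$ acts through a finite $\hat{\mathcal O}$-algebra, which is a product of complete local rings. The factor at $o$ cuts out an equivariant summand $\mathcal N$ on which $R$ acts. The first basis vector of $G$ at $o$ gives a map $\iota\colon\mathcal V\to\mathcal N$.

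At $E$, this $R$-triple is the one in Lemma 7(c) for the module $k_0^{\oplus2}\oplus k_c^{\oplus(e-2)}$. So $Y'=Y$, and $A[\tau]$ acts equivariantly on $\mathcal V$. The characteristic polynomial of $\tau$ lies in $\hat{\mathcal O}[t]$ and reduces to $t^2(t-c)^{e-2}$. By Hensel's lemma, the factor $t^2$ splits off an equivariant $A$-stable summand $\mathcal V_0\subseteq\mathcal V$ of rank 2. Since $h$ is $GL_2$-invariant, it can be evaluated on $\mathcal V_0$. The result is a $\mathbf G$-invariant function on $Y$, that is, an element $\hat h\in\hat{\mathcal O}$.

The family $E(\mathcal V')$ over $\hat S'$ is the pullback of $\mathcal E$ along a map $\operatorname{Spec}\hat S'\to Y$. The inclusion $E(\mathcal V')\subseteq G\otimes\mathcal V'\subseteq G'\otimes\mathcal V'$ identifies the pullback of $\mathcal V$ with $\mathcal V'$, since it does so at the closed point. So our triple pulls back to the one in Lemma 7(c) for $\mathcal V'$. Hence $\mathcal V_0$ pulls back to $\rho$, and $\eta(\hat h)=h(\rho)$.

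Finally, suppose that $U_{\rm red}\to U_\theta$ were a closed embedding. Since $\hat S'$ is reduced, the first step would give $\eta(\mathcal O_{U,[E]})\subseteq\hat C'$, and by continuity $\eta(\hat{\mathcal O})\subseteq\hat C'$. Then $h(\rho)\in\hat C'\cap S'$, which equals $C'$ because $C'$ is graded. This contradicts Lemma 6. ∎

**Corollary 12.** *Fix $k$, $r$ and $\chi$. The map $\pi\colon U(r,\chi)\to U_\theta$ is an isomorphism for every integral projective curve over $k$ if and only if $p=0$ or $\gcd(r,\chi)=1$.*

*Proof.* Necessity is Thm. 11. Sufficiency is due to [1] and [8, Rmk. 17]. It also follows from Lemma 3 and Thm. 9. ∎

*Remark 13.* For the curves of Thm. 11, $A_\theta$ and $B_\theta$ differ in every degree $t$ for which $\mathcal L^{\otimes t}$ is very ample. By Lemma 1, the morphism $\varphi\colon U\to\mathbf M$ is not a closed embedding for any admissible choice of $n_1,n_2$. So the restriction on the characteristic in [1, Thm. 7.10] cannot be removed, even for integral curves.

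*Remark 14.* Where $\pi$ is an isomorphism, $A_\theta$ and $B_\theta$ agree in all sufficiently divisible degrees. We claim nothing about small degrees. The singularities in Thm. 11 have large embedding dimension, and by Thm. 10 the genus of any such example of fixed rank must grow with $p$. We do not know whether $\pi$ is always an isomorphism for curves with planar singularities, or even with ordinary cusps.
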